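# Cloaking by anomalous localized resonance in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cloaking by anomalous localized resonance occurs in the plane, but not for concentric balls or strictly convex bodies in $\mathbb R^3$. We show that it does occur in $\mathbb R^3$, in the weak sense of Ammari, Ciraolo, Kang, Lee and Milton, with a constant isotropic permittivity and a real-analytic interface. The bodies are $x_1^2+x_2^2<(1-x_3^2)(1+tx_3^2)$, with or without a spherical core. For an uncountable dense set of $t\in(1,4)$, the dissipated power is unbounded as the loss tends to zero, while the far field stays bounded. For almost every $t\in(1,4)$ there is no resonance.

## 1. Introduction

### 1.1. Motivations

Consider a body of permittivity $-1+i\delta$ in vacuum, excited by a source $f$. Let $u_\delta$ be the quasi-static potential and $E_\delta$ the dissipated power. Milton and Nicorovici [15] discovered that, as $\delta\to0$, the power may blow up while $u_\delta$ stays bounded far from the body. Once it is normalised to dissipate unit power, the source then becomes invisible. Following [1], one speaks of *cloaking by anomalous localized resonance* (CALR) when

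- **(C1)** $E_\delta\to+\infty$ as $\delta\to0$;
- **(C2)** $u_\delta$ is bounded outside a fixed ball, uniformly in $\delta$.

One speaks of *weak CALR* when the limit in (C1) is an upper limit.

In the plane, CALR occurs for annuli [1, 15] and ellipses [4]; see [12] for non-radial cores. In $\mathbb R^3$, even weak CALR fails for concentric balls [2] and for smooth strictly convex bodies [5]. Three-dimensional cloaks have been built from variable anisotropic materials [3, 17], or at positive frequency from parameters tuned to a spherical mode [13]. A flat piece of interface produces resonance or essential spectrum [6, 11, 18], but those works do not provide (C2). The closest work to ours is [5], where computations on a torus suggest that non-convex bodies behave differently. To our knowledge, it has remained open whether a smooth bounded body in $\mathbb R^3$, made of one homogeneous isotropic material, can produce CALR or weak CALR.

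We prove that weak CALR occurs for explicit quartic bodies, both solid and with a core. The sources may be point charges, dipoles or square integrable densities. We do not obtain the full limit in (C1): the power blows up along a sequence of losses, whereas (C2) holds for all losses.

A related problem is the treatment of critical Dirac shell interactions by Ourmières-Bonafos and Vega [20], who point out the analogy with negative-index materials. They split the traces with Calderón projectors. At the critical coupling the leading terms cancel, and what is left is an operator that gains one derivative. The permittivity $-1$ is critical for the Laplacian in the same sense. The operator left over has a curvature term as its symbol, as was observed in [19] and used in [6, 16]. We show that, on a body with a neck, a deformation drives the small eigenvalues of this operator through zero at a definite speed in every high angular mode. We then select shapes for which these eigenvalues are exponentially small, but never too small.

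Two older ideas are related to this mechanism. Cohn-Vossen [7] tuned one angular mode of an equation with the same characteristics to construct non-rigid surfaces of revolution. The dependence on arithmetic properties of a parameter resembles the Liouville phenomenon of [8].

### 1.2. Notations and definitions

#### 1.2.1. The bodies

We write $B(R)$ for the open ball of radius $R$ centred at the origin, $|\cdot|$ for Lebesgue measure, and $(\varrho,\theta,z)$ for cylindrical coordinates. For $t\in[0,4]$, set
$$
D_t:=\{\varrho^2<(1-z^2)(1+tz^2)\}.
$$
Then $B(1)\subset D_t\subset B(\sqrt2)$. A core radius $r\in[0,1)$ is fixed throughout. We put $\Omega_t:=D_t$ if $r=0$, and $\Omega_t:=D_t\setminus\overline{B(r)}$ otherwise. The boundary $\Sigma_t$ of $\Omega_t$ is real-analytic, and $\mathbf n$ is its outward normal. We often drop the index $t$.

Let $\Gamma:=\Sigma_0$. We parametrise $\Sigma_t$ by the map $F_t:\Gamma\to\Sigma_t$ that multiplies $\varrho$ by $\sqrt{1+tz^2}$ on the unit sphere and is the identity on the inner sphere. If $\jmath_t$ is its Jacobian, then $U_t\varphi:=\jmath_t^{1/2}\,\varphi\circ F_t$ is unitary from $L^2(\Sigma_t)$ to $L^2(\Gamma)$.

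#### 1.2.2. The transmission problem

A *source* is a distribution $f$ with compact support in $\mathbb R^3\setminus\overline{D_t}$. For $\delta\in(0,1)$, let $\varepsilon_\delta=-1+i\delta$ in $\Omega$ and $\varepsilon_\delta=1$ elsewhere. The potential and the power are defined by
$$
\operatorname{div}(\varepsilon_\delta\nabla u_\delta)=f\ \text{ in }\mathbb R^3,\qquad u_\delta(x)\underset{|x|\to\infty}{\longrightarrow}0,\qquad E_\delta(f):=\delta\int_\Omega|\nabla u_\delta|^2,
$$
where $u_\delta$ is of class $H^1$ near $\overline\Omega$.

#### 1.2.3. Harmonic extensions and angular modes

Pairings are antilinear in the second variable. The norms of $L^2$ and $H^s$ on $\Sigma$ or $\Gamma$ are written $\|\cdot\|$ and $\|\cdot\|_s$.

Let $P_+\varphi$ be the harmonic extension of $\varphi$ to $\Omega$, and $P_-\varphi$ its harmonic extension to $\mathbb R^3\setminus\overline\Omega$ that vanishes at infinity. The Dirichlet-to-Neumann maps $\Lambda_\pm\varphi:=\pm\partial_{\mathbf n}P_\pm\varphi$ are symmetric and non-negative. As $\Omega$ is connected, every $\varphi$ with mean value zero satisfies
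$$
\|\varphi\|^2\le C\langle\Lambda_+\varphi,\varphi\rangle. \tag{1.1}
$$

Set $D_\theta:=-i\partial_\theta$, with symbol $\xi_\theta$. For $m\in\mathbb Z$, let $\mathcal H_m:=\ker(D_\theta-m)$, in $L^2(\Sigma)$ or $L^2(\Gamma)$. The component of $\varphi$ in $\mathcal H_m$ is $\varphi_m$. The operators $\Lambda_\pm$ and $U_t$ preserve these spaces.

#### 1.2.4. Pseudodifferential operators

We write $\Psi^k$ for the classical pseudodifferential operators of order $k$, and refer to [21, Chap. 7] for their calculus. Let $N:=(1-\Delta_\Gamma)^{1/2}$. On $\mathcal H_m$ we have $N\ge|m|$, and $N$ has at most $CT$ eigenvalues below $T\ge1$.

We use Gårding's inequality in the following form. If $A\in\Psi^0$ is self-adjoint and its principal symbol is everywhere larger than a constant $\alpha$, then
$$
A\ge\alpha-CN^{-1}. \tag{1.2}
$$
The constant is uniform over compact smooth families. Unless otherwise stated, $C,c>0$ do not depend on $m$, on $\delta$, or on $t$ in the compact interval under consideration.

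### 1.3. Structure of the paper

Section 2 reduces the problem to the boundary and establishes regularity in each angular mode. Section 3 selects the shapes; its main result is Theorem 3.2. In Section 4 we state and prove the cloaking result, Theorem 4.1.

## 2. Layer potentials and Calderón projectors at the critical contrast

The results of this section are stated in Subsections 2.1 and 2.2, and proved afterwards.

### 2.1. The defect operator

The ranges of the two Calderón projectors of the Laplacian are the graphs of $\Lambda_+$ and $-\Lambda_-$. The permittivity $-1$ reverses the sign of the Neumann datum, so the relevant operator is
$$
\Theta_t:=\Lambda_--\Lambda_+,\qquad B_t:=U_t\Theta_tU_t^{-1}.
$$
It plays the role of the anticommutator in [20]. We write $B_{t,m}$ for the restriction of $B_t$ to $\mathcal H_m$.

**Proposition 2.1.** *The operators $B_t$, $t\in[0,4]$, are self-adjoint and form a smooth family in $\Psi^0$, which is real-analytic in the operator norm of $L^2(\Gamma)$. The principal symbol $q_t$ equals $-1/r$ on the inner sphere, and $1/(1+t)$ at the two poles of the unit sphere. On the rest of the unit sphere,*
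$$
q_t=w_t\,\big(\xi_z^2-V_t(z)\,\xi_\theta^2\big),\qquad w_t>0, \tag{2.1}
$$
*where*
$$
V_t(z):=\frac{t}{(1+tz^2)^2}-\frac{2tz^2}{(1-z^2)(1+tz^2)}-\frac1{(1-z^2)^2}.
$$

Since $V_t(0)=t-1$, the operator $B_t$ is not elliptic for $t>1$. However, $q_t$ does not vanish on $\{\xi_\theta=0\}$. We fix $c_0\in(0,1)$ such that $|q_t|\ge2c_0$ there for all $t\in[0,4]$.

**Proposition 2.2.** *Let $t\in[0,4]$ and $m\in\mathbb Z$.*

*i) The spectrum of $B_{t,m}$ in $(-c_0,c_0)$ consists of at most $C(1+|m|)$ eigenvalues, counted with multiplicity.*

*ii) Let $s\ge0$, $\mu\in[-c_0,c_0]$ and $\psi\in\mathcal H_m\cap H^s$. If $(B_t-\mu)\psi\in H^{s+1}$, then $\psi\in H^{s+1}$ and*
$$
\|\psi\|_{s+1}\le C_s\big(\|(B_t-\mu)\psi\|_{s+1}+(1+|m|)\|\psi\|_s\big).
$$

In particular, an eigenfunction $\psi\in\mathcal H_m$ of $\Theta_t$ with eigenvalue in $[-c_0,c_0]$ is smooth. By interpolation it satisfies
$$
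\|\psi\|_{1/2}^2\le C(1+|m|)\|\psi\|^2. \tag{2.2}
$$

### 2.2. The boundary equation

Given a source $f$, let $u^0$ solve $\Delta u^0=f$ outside $\overline\Omega$ and vanish on $\Sigma$ and at infinity. Then $g:=\partial_{\mathbf n}u^0$ is smooth on $\Sigma$.

**Proposition 2.3.** *i) The equation*
$$
(\Theta+i\delta\Lambda_+)\varphi_\delta=g \tag{2.3}
$$
*has a unique solution, which is smooth. We have $u_\delta=P_+\varphi_\delta$ in $\Omega$ and $u_\delta=u^0+P_-\varphi_\delta$ outside. In particular, $E_\delta(f)=\delta\langle\Lambda_+\varphi_\delta,\varphi_\delta\rangle$.*

*ii) If $\phi\in\mathcal H_m\cap H^1$ solves $\Theta\phi=g_m$, then*
$$
\|\varphi_{\delta,m}\|^2+\langle\Lambda_+\varphi_{\delta,m},\varphi_{\delta,m}\rangle\le C\|\phi\|_1^2 .
$$

*iii) Let $m\ge1$, and let $\psi\in\mathcal H_m$ satisfy $\|\psi\|=1$ and $\Theta\psi=\mu\psi$ with $0<|\mu|\le c_0$. For $\delta=|\mu|$,*
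$$
E_\delta(f)\ge\frac{c}{m\delta}\,|\langle f,P_-\psi\rangle|^2 .
$$

### 2.3. Symbol and regularity

*Proof of Proposition 2.1.* Let $S$ and $K^*$ be the integral operators on $\Sigma$ with kernels
$$
\frac1{4\pi|x-y|}\qquad\text{and}\qquad\frac{\mathbf n(x)\cdot(x-y)}{4\pi|x-y|^3}.
$$
The operator $S:H^s\to H^{s+1}$ is an isomorphism. The jump relations give $\Lambda_\pm=(\frac12\mp K^*)S^{-1}$, so that
$$
\Theta=2K^*S^{-1}.
$$

Pull both kernels back by $F_t$. For complex $t$ close to $[0,4]$, the bilinear square of $F_t(x)-F_t(y)$ has real part at least $c|x-y|^2$, and the numerator of the second kernel is $O(|x-y|^2)$. In local polar coordinates $y=x+\sigma\omega$, each kernel multiplied by $\sigma$ is therefore smooth up to $\sigma=0$ and holomorphic in $t$. Such kernels define holomorphic families in $\Psi^{-1}$; see [9, Chap. 7]. As $S$ is elliptic and invertible, the assertions on the order and on the dependence on $t$ follow. Self-adjointness follows from the symmetry of $\Lambda_\pm$.

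Let $\mathrm{II}$ be the second fundamental form, with the sign that makes it positive on the boundary of a ball. In a tangent variable $h$, the leading parts of the two kernels are $1/(4\pi|h|)$ and $\mathrm{II}(h,h)/(8\pi|h|^3)$. Their Fourier transforms are $1/(2|\xi|)$ and $\mathrm{II}(\xi^\perp,\xi^\perp)/(4|\xi|^3)$, where $\xi^\perp$ is $\xi$ turned by a right angle. Hence
$$
q=\mathrm{II}(\xi^\perp,\xi^\perp)/|\xi|^2 .
$$
This gives the stated values on the inner sphere and at the poles, which are umbilic points.

Elsewhere the surface is $\varrho=\rho(z):=\sqrt{(1-z^2)(1+tz^2)}$. There $\mathrm{II}$ is a positive multiple of $-\rho''dz^2+\rho\,d\theta^2$, and $\xi^\perp$ is proportional to $\xi_\theta\partial_z-\xi_z\partial_\theta$. Since $\rho''/\rho=V_t$, we obtain (2.1). ∎

*Proof of Proposition 2.2.* **Proof of i).** By compactness, $q_t^2+C\xi_\theta^2/|\xi|^2\ge3c_0^2$ for some $C$. Inequality (1.2) gives, on $\mathcal H_m$,
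$$
B_{t,m}^2\ge2c_0^2-Cm^2N^{-2}-CN^{-1}.
$$
For $C'$ large, the right-hand side is at least $c_0^2$ on the spectral subspace $\{N\ge C'(1+|m|)\}$. This subspace has codimension at most $C(1+|m|)$ in $\mathcal H_m$, and the min-max principle gives the claim.

**Proof of ii).** The operator $Q:=(B_t-\mu)^2+D_\theta^2N^{-2}\in\Psi^0$ is elliptic, uniformly in $t$ and $\mu$. On $\mathcal H_m$,
$$
Q\psi=(B_t-\mu)\big[(B_t-\mu)\psi\big]+m\,D_\theta N^{-2}\psi .
$$
As $D_\theta N^{-2}\in\Psi^{-1}$, the result follows from elliptic regularity for $Q$. ∎

### 2.4. Bounds on the dissipated power

*Proof of Proposition 2.3.* **Proof of i).** Write $u_\delta$ in terms of its trace as in the statement. The transmission condition reads $(-1+i\delta)\Lambda_+\varphi_\delta=g-\Lambda_-\varphi_\delta$, which is (2.3).

The operator $\Theta+i\delta\Lambda_+$ is elliptic with principal symbol $i\delta|\xi|$, so it has index zero. If $\varphi$ is in its kernel, taking imaginary parts shows that $\varphi$ is constant. Since
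$$
\langle\Theta1,1\rangle=\langle\Lambda_-1,1\rangle>0, \tag{2.4}
$$
this constant is zero.

**Proof of ii).** We have $\Theta(\varphi_{\delta,m}-\phi)=-i\delta\Lambda_+\varphi_{\delta,m}$. The scalar product of the left-hand side with $\varphi_{\delta,m}-\phi$ is real. Therefore
$$
\operatorname{Re}\langle\Lambda_+\varphi_{\delta,m},\varphi_{\delta,m}-\phi\rangle=0,
$$
and the Cauchy–Schwarz inequality gives $\langle\Lambda_+\varphi_{\delta,m},\varphi_{\delta,m}\rangle\le\langle\Lambda_+\phi,\phi\rangle\le C\|\phi\|_1^2$.

By (1.1), it remains to bound the mean value of $\varphi_{\delta,m}$, which vanishes unless $m=0$. In that case, testing the equation against $1$ gives $\langle\varphi_{\delta,0}-\phi,\Theta1\rangle=0$. Together with (2.4), this bounds the mean value by $C\|\phi\|_1$.

**Proof of iii).** We use a test function argument in the spirit of the dual principle of [12]. Green's formula gives $\langle g,\psi\rangle=-\langle f,P_-\psi\rangle$, and (2.3) gives
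$$
\langle g,\psi\rangle=\mu\langle\varphi_{\delta,m},\psi\rangle+i\delta\langle\Lambda_+\varphi_{\delta,m},\psi\rangle .
$$
We have $\langle\Lambda_+\varphi_{\delta,m},\varphi_{\delta,m}\rangle\le E_\delta(f)/\delta$. By (1.1) and (2.2), both terms on the right are at most $C(m\delta E_\delta(f))^{1/2}$ in modulus. ∎

## 3. Small eigenvalues of the defect operator

Set
$$
d_m(t):=\operatorname{dist}\big(0,\operatorname{spec}B_{t,m}\big).
$$
Complex conjugation shows that $d_{-m}=d_m$, so we only consider $m\ge0$. With $L:=\max_{t\in[0,4]}\|\partial_tB_t\|$, every $d_m$ is $L$-Lipschitz.

**Proposition 3.1.** *Each $d_m$ has finitely many zeros in $[0,4]$. Moreover, every $t_*\in(1,4)$ is the centre of a compact interval $J\subset(1,4)$ for which there exist $m_0\ge1$ and $\eta_0>0$ with the following properties for all $m\ge m_0$.*

*i) For $0<\eta\le\eta_0$, the set $\{t\in J:d_m(t)=\eta\}$ is finite, and $|\{t\in J:d_m(t)\le\eta\}|\le Cm\eta$.*

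*ii) Every subinterval of $J$ of length at least $C/m$ contains a zero of $d_m$.*

**Theorem 3.2.** *i) For almost every $t\in(1,4)$, we have $\inf_m(1+m)^3d_m(t)>0$.*

*ii) Let $J$ be as in Proposition 3.1 and let $a>0$. Let $\mathcal T_a$ be the set of $t\in J$ such that*
$$
\inf_{m\ge0}e^{2am}d_m(t)>0\qquad\text{and}\qquad d_m(t)<e^{-am}\ \text{ for infinitely many }m.
$$
*Then $\mathcal T_a$ has uncountably many points in every non-degenerate subinterval of $J$.*

We prove the proposition in Subsection 3.1 and the theorem in Subsection 3.2.

### 3.1. Motion of the eigenvalues

We need the following property of the family of shapes.

**Lemma 3.3.** *For $t\in(1,4)$, we have $\partial_tq_t<0$ wherever $q_t=0$.*

*Proof of Lemma 3.3.* At a zero of $q_t$ we have $\xi_\theta\ne0$ and $V_t\ge0$, and $\partial_tq_t=-w_t\,\xi_\theta^2\,\partial_tV_t$. Put $y=z^2$, $\alpha=1+ty$ and $\beta=1-y$. The inequality $V_t\ge0$ reads
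$$
\frac1\alpha-\frac{2y}\beta\ge\frac{\alpha}{t\beta^2}.
$$
Consequently,
$$
\alpha^2\partial_tV_t=\frac1\alpha-\frac{2y}\beta-\frac{ty}\alpha\ \ge\ \frac{\alpha^2-t^2y\beta^2}{t\alpha\beta^2}.
$$
The numerator equals $1$ if $y=0$. If $y>0$, it is positive because $\alpha^2\ge4ty$, $t<4$ and $\beta\le1$. ∎

*Proof of Proposition 3.1.* The proof has three steps.

**Step 1: a fixed mode.** By Proposition 2.2, $B_{t,m}$ is a real-analytic family of self-adjoint Fredholm operators on $[0,4]$. By the analytic Fredholm theorem, it suffices to check that $\Theta_0$ is injective.

The operator $\Theta_0$ commutes with all rotations, so we may work with one spherical harmonic of degree $l$. An element of its kernel extends to a piecewise harmonic function whose radial derivative changes sign across $\Sigma_0$. Write its radial factor in $\Omega_0$ as $A_1|x|^l+A_2|x|^{-l-1}$. The conditions at $|x|=1$ and $|x|=r$ give
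$$
A_1=-2(l+1)A_2,\qquad A_2=2l\,r^{2l+1}A_1 .
$$
For $r=0$, the second relation expresses regularity at the origin. Thus $A_1=A_2=0$.

**Step 2: monotone branches.** By Lemma 3.3 and compactness, there are $\gamma,C>0$ such that $-\partial_tq_t+Cq_t^2\ge3\gamma$ for $t$ near $t_*$. By (1.2), on $\mathcal H_m$ with $m\ge1$,
$$
-\partial_tB_{t,m}+CB_{t,m}^2\ge2\gamma-C/m .
$$
Hence there are $\mu_0\in(0,c_0)$ and $m_0$ such that
$$
\langle\partial_tB_t\,\psi,\psi\rangle\le-\gamma\|\psi\|^2 \tag{3.1}
$$
whenever $m\ge m_0$ and $\psi\in\mathcal H_m$ is an eigenfunction of $B_t$ with eigenvalue in $[-\mu_0,\mu_0]$.

Choose $J$ so small that (3.1) holds on $J$ and $L|J|\le\mu_0/2$. Set $\eta_0:=\mu_0/4$. By analytic perturbation theory [10, Chap. VII, §3], an eigenvalue that lies in $[-\eta_0,\eta_0]$ at some point of $J$ belongs to an analytic branch. This branch is $L$-Lipschitz, so it extends to all of $J$ and stays in $(-\mu_0,\mu_0)$. By (3.1), its derivative is at most $-\gamma$.

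Counting the eigenvalues at $t_*$ with Proposition 2.2, we find that there are at most $Cm$ such branches. Each takes the values $\pm\eta$ at most once, and lies in $[-\eta,\eta]$ on an interval of length at most $2\eta/\gamma$. This proves i).

**Step 3: quasimodes.** There is $z_0>0$ such that $V_t(z)>0$ for $|z|\le z_0$ and $t\in J$. Fix a non-zero $\chi\in C_0^\infty(-z_0,z_0)$. On the unit sphere set
$$
\psi:=\chi(z)e^{im\Phi},\qquad \Phi:=\theta+\int_0^z\sqrt{V_t},
$$
and let $\psi=0$ on the inner sphere. Then $\psi\in\mathcal H_m$, and its norm does not depend on $m$. The differential $d\Phi$ does not vanish, and $q_t(x,d\Phi)=0$ by (2.1).

The standard expansion of a pseudodifferential operator on an oscillating function gives $B_t\psi=q_t(x,d\Phi)\psi+O(1/m)$ in $L^2$. Hence $d_m(t)\le C/m$ on $J$. After increasing $m_0$, the eigenvalue closest to zero lies on one of the branches of Step 2. That branch vanishes within distance $C/(\gamma m)$ of $t$, provided this neighbourhood of $t$ is contained in $J$. Taking for $t$ the midpoint of the subinterval proves ii). ∎

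### 3.2. Selection of the shapes

*Proof of Theorem 3.2.* **Proof of i).** By Proposition 3.1, the set $\{t\in J:d_m(t)\le m^{-3}\}$ has measure at most $Cm^{-2}$ for large $m$. Apply the Borel–Cantelli lemma and discard the countably many zeros of the functions $d_m$. Countably many intervals $J$ cover $(1,4)$.

**Proof of ii).** Let $I\subset J$ be a non-degenerate compact interval, and set
$$
Z_m:=\{t\in J:d_m(t)<e^{-2am}\}.
$$
By Proposition 3.1, we can fix $M\ge m_0$ such that $e^{-2aM}\le\eta_0$, $e^{-aM}\le\frac12$, and
$$
\sum_{m\ge n}|Z_m|<\min\Big(|I|,\frac{e^{-an}}{2L}\Big)\qquad\text{for all }n\ge M. \tag{3.2}
$$
The set $G:=I\setminus\bigcup_{m\ge M}Z_m$ is compact and has positive measure. Let $F\subset G$ be the support of Lebesgue measure restricted to $G$. It is compact and has no isolated point, and $|G\setminus F|=0$.

For $n\ge M$, consider the relatively open set
$$
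\mathcal U_n:=\{t\in F:\ d_m(t)<e^{-am}\text{ for some }m\ge n\}.
$$
We claim that it is dense in $F$.

Let $W$ be an open interval that meets $F$. Then $|W\cap F|>0$. By the finiteness of the level sets in Proposition 3.1, we can pick $t_0\in W\cap F$, interior to $I$, such that $d_m(t_0)>e^{-2am}$ for $M\le m<n$. Choose an open interval $I'\subset W\cap I$ that contains $t_0$ and is disjoint from $Z_m$ for these $m$.

Let $p$ be the least integer $\ge M$ for which $Z_p$ meets $I'$. It exists by ii) of Proposition 3.1, and $p\ge n$. Pick $t_1\in Z_p\cap I'$ and put $\ell:=e^{-ap}/(2L)$. The Lipschitz bound gives
$$
d_p(t)<e^{-ap}\qquad\text{for }|t-t_1|\le\ell .
$$
If $|t_0-t_1|\le\ell$, then $t_0\in\mathcal U_n\cap W$.

Otherwise, the segment of length $\ell$ that starts at $t_1$ and points towards $t_0$ lies in $I'$. It meets no $Z_m$ with $M\le m<p$. By (3.2), the sets $Z_m$ with $m\ge p$ have total measure less than $\ell$. The segment therefore meets $G$ in a set of positive measure, and so contains a point of $F$. This point belongs to $\mathcal U_n\cap W$, which proves the claim.

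By Baire's theorem, $\bigcap_n\mathcal U_n$ is uncountable. After removing the finitely many zeros of $d_0,\dots,d_{M-1}$, we are left with a subset of $\mathcal T_a\cap I$. ∎

## 4. Cloaking by anomalous localized resonance

We denote by $\mathfrak d_y$ the unit point mass at $y$. The main result of the paper is the following.

**Theorem 4.1.** *Let $r\in[0,1)$.*

*i) For almost every $t\in(1,4)$, every source satisfies $E_\delta(f)=O(\delta)$ as $\delta\to0$.*

*ii) Let $t_*\in(1,4)$, let $\mathcal K\subset\mathbb R^3\setminus\overline{D_{t_*}}$ be compact with positive measure, and let $0<\kappa<\min(1,|\mathcal K|)$. There exist $R>0$, an interval $J$ centred at $t_*$, and a set $\mathcal T\subset J$ with uncountably many points in every non-degenerate subinterval, such that the following holds for each $t\in\mathcal T$.*

- *(a) Every source supported in $\mathcal K$ satisfies*
$$
\sup_{0<\delta<1}\ \sup_{|x|\ge R}|u_\delta(x)|<\infty .
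$$

- *(b) Every $f\in L^2(\mathcal K)$ outside a meagre linear subspace satisfies*
$$
\limsup_{\delta\to0}\ \delta^{1-\kappa}E_\delta(f)=+\infty. \tag{4.1}
$$

- *(c) There is a set $Y\subset\mathcal K$ with $|\mathcal K\setminus Y|\le\kappa$ such that, for each $y\in Y$, (4.1) holds for the charge $\mathfrak d_y$. It also holds for the dipoles $p\cdot\nabla\mathfrak d_y$, for all $p\in\mathbb R^3$ outside a plane depending on $y$.*

*In particular, weak CALR occurs on $\Omega_t$ for all the sources in (b) and (c).*

Part i) is proved in Subsection 4.1 and part ii) in Subsection 4.2.

### 4.1. Absence of resonance for almost every shape

Suppose that $d_m(t)>0$ for all $m$. By Proposition 2.2, the solution $\phi_m\in\mathcal H_m$ of $\Theta\phi_m=g_m$ satisfies
$$
\|\phi_m\|_1\le C(1+|m|)\big(1+d_m(t)^{-1}\big)\|g_m\|_1. \tag{4.2}
$$

*Proof of i) Theorem 4.1.* Let $t$ be as in i) of Theorem 3.2. Since $g$ is smooth, $\|g_m\|_1$ decays faster than any power of $|m|$. Hence $\sum_m\|\phi_m\|_1^2<\infty$ by (4.2), and Proposition 2.3 gives $E_\delta(f)\le C\delta\sum_m\|\phi_m\|_1^2$. ∎

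### 4.2. Resonance with a bounded far field

The next lemma says that a mode with a small eigenvalue is at worst exponentially small on most of $\mathcal K$.

**Lemma 4.2.** *Let $t_*$, $\mathcal K$ and $\kappa$ be as in Theorem 4.1. There exist an interval $J$ centred at $t_*$ and constants $b,m_1>0$ with the following property. If $t\in J$, $m\ge m_1$, and $\psi\in\mathcal H_m$ is a normalised eigenfunction of $\Theta_t$ with eigenvalue in $[-c_0,c_0]$, then*
$$
\big|\{y\in\mathcal K:\ |P_-\psi(y)|\le e^{-bm}\}\big|<\kappa .
$$

We first use the lemma to finish the proof of the theorem.

*Proof of ii) Theorem 4.1.* Choose $J$ small enough for both Proposition 3.1 and Lemma 4.2. Set
$$
a:=\frac{2b+3}{\kappa},\qquad\mathcal T:=\mathcal T_a,
$$
and take $R\ge8e^{2a}$ with $\mathcal K\subset B(R/2)$. Fix $t\in\mathcal T$. From now on, constants may depend on $t$ and $f$.

**Step 1: the far field.** Let $\varphi\in\mathcal H_m$. On the sphere $|x|=2$, the function $P_-\varphi$ has $L^2$-norm at most $C\|\varphi\|$, and it contains only spherical harmonics of degree $l\ge|m|$. For $|x|\ge4$, it follows that
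$$
|P_-\varphi(x)|\le C\|\varphi\|\sum_{l\ge|m|}(2l+1)^{1/2}\Big(\frac2{|x|}\Big)^{l}\le C\Big(\frac4{|x|}\Big)^{|m|}\|\varphi\| .
$$
By Proposition 2.3, (4.2) and the definition of $\mathcal T_a$,
$$
\|\varphi_{\delta,m}\|\le C(1+|m|)e^{2a|m|}.
$$
For $|x|\ge R$ we thus have $|P_-\varphi_\delta(x)|\le C\sum_m(1+|m|)2^{-|m|}$. Since $u^0$ is bounded there and does not depend on $\delta$, (a) follows.

**Step 2: the power.** By the definition of $\mathcal T_a$, there are $m_j\to\infty$ and normalised eigenfunctions $\psi_j\in\mathcal H_{m_j}$ of $\Theta_t$ whose eigenvalues have modulus $\delta_j\in(0,e^{-am_j})$. Put $v_j:=P_-\psi_j$. Suppose that a source satisfies
$$
|\langle f,v_j\rangle|\ge e^{-(b+1)m_j}\qqu\text{for infinitely many }j. \tag{4.3}
$$
For these $j$, Proposition 2.3 gives
$$
\delta_j^{1-\kappa}E_{\delta_j}(f)\ge\frac c{m_j}\,e^{(\kappa a-2b-2)m_j}=\frac c{m_j}\,e^{m_j}.
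$$
Hence (4.3) implies (4.1). Also, $E_\delta^{1/2}$ is a seminorm, so the sources for which (4.1) fails form a linear space.

**Step 3: the sources.** Let $Y_j:=\{y\in\mathcal K:|v_j(y)|>e^{-bm_j}\}$. By Lemma 4.2, $|\mathcal K\setminus Y_j|<\kappa$ for large $j$.

The functionals $f\mapsto e^{(b+1)m_j}\langle f,v_j\rangle$ on $L^2(\mathcal K)$ then have norms at least $(|\mathcal K|-\kappa)^{1/2}e^{m_j}$. By the Banach–Steinhaus theorem, (4.3) holds for a residual set of $f$. This proves (b).

Let $Y$ be the set of points that belong to infinitely many $Y_j$. Fatou's lemma gives $|\mathcal K\setminus Y|\le\kappa$. For $y\in Y$, the source $\mathfrak d_y$ satisfies (4.3).

Such a point $y$ is not on the axis, where every $v_j$ vanishes. If $p$ is the azimuthal unit vector at $y$, then $|p\cdot\nabla v_j(y)|=m_j|v_j(y)|/\varrho(y)$, so $p\cdot\nabla\mathfrak d_y$ satisfies (4.3) as well. The moments $p$ for which (4.1) fails therefore form a proper subspace of $\mathbb R^3$. This proves (c). ∎

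*Proof of Lemma 4.2.* Write $v:=P_-\psi$ and let $\mu$ be the eigenvalue. The proof has three steps.

**Step 1: the mode lives on the outer surface.** Suppose $r>0$, and let $\chi$ be the indicator function of the inner sphere. By Proposition 2.1, $\chi(B_t+1/r)\in\Psi^{-1}$. Hence $(\mu+1/r)\|\chi\psi\|\le C/m$. Since $|\mu|\le c_0<1<1/r$, we get $\int_{\partial D_t}|\psi|^2\ge\frac12$ for large $m$. For $r=0$ this is immediate.

**Step 2: a lower bound away from the surface.** We use Almgren's frequency function. Choose $s_0>0$, independent of $t$, such that the outer parallel surfaces $\Sigma^s$ of $\partial D_t$ are smooth for $0\le s\le s_0$. Set
$$
H(s):=\int_{\Sigma^s}|v|^2,\qquad I(s):=\int_{\text{outside }\Sigma^s}|\nabla v|^2=-\operatorname{Re}\int_{\Sigma^s}\bar v\,\partial_{\mathbf n}v .
$$
The function $H$ does not vanish. Otherwise $v$ would vanish outside some $\Sigma^s$, and hence outside $D_t$ by analyticity. Differentiating, we obtain
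$$
H'=-2I+O(H),\qquad I'=-\int_{\Sigma^s}|\nabla v|^2 .
$$

Let $X$ be a smooth compactly supported vector field that equals the unit normal on the surfaces $\Sigma^s$. As $v$ is harmonic, the divergence of $X|\nabla v|^2-2\operatorname{Re}\big((X\cdot\nabla\bar v)\nabla v\big)$ is $O(|\nabla v|^2)$. Integrating it outside $\Sigma^s$ gives
$$
\int_{\Sigma^s}|\nabla v|^2=2\int_{\Sigma^s}|\partial_{\mathbf n}v|^2+O(I).
$$
By the Cauchy–Schwarz inequality, $I'\le-2I^2/H+CI$. Therefore $(I/H)'\le C\,I/H$.

Step 1 and (2.2) give $I(0)/H(0)\le Cm$. It follows that $I/H\le Cm$ and $(\log H)'\ge-Cm$ on $[0,s_0]$. For some $C_1>0$ and all large $m$, we conclude that
$$
\sup_{\Sigma^{s_0}}|v|\ge e^{-C_1m}. \tag{4.4}
$$

**Step 3: propagation of smallness.** We use the following theorem [14]. Let $\mathcal O\subset\mathbb R^3$ be a bounded domain, let $\mathcal K'\subset\mathcal O$ be compact, and let $\kappa>0$. There are $C>0$ and $\vartheta\in(0,1)$ such that
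$$
\sup_{\mathcal K'}|v|\le C\Big(\sup_A|v|\Big)^{\vartheta}\Big(\sup_{\mathcal O}|v|\Big)^{1-\vartheta}
$$
for every harmonic function $v$ in $\mathcal O$ and every measurable $A\subset\mathcal K'$ with $|A|\ge\kappa$.

The complement of $\overline{D_{t_*}}$ is connected. If $J$ is small enough, we can therefore choose $\mathcal O$ and $\mathcal K'$ independently of $t\in J$ so that $\mathcal O$ stays at a positive distance from $D_t$ and $\mathcal K'$ contains $\mathcal K\cup\Sigma^{s_0}$. Then $\sup_{\mathcal O}|v|\le C\|\psi\|=C$.

Set $b:=(C_1+1)/\vartheta$. If $|v|\le e^{-bm}$ on a subset of $\mathcal K$ of measure at least $\kappa$, then $\sup_{\mathcal K'}|v|\le Ce^{-(C_1+1)m}$. For large $m$, this contradicts (4.4). ∎

**Remark 4.3.** For $t<1$ we have $V_t\le t-1<0$, so $D_t$ is strictly convex and the negative result of [5] applies. Theorem 4.1 gives cloaking bodies arbitrarily close to the convex body $D_1$. By part i), their parameters form a null set. We do not know whether the full limit (C1) can hold together with (C2) on a smooth closed surface in $\mathbb R^3$.
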